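# Finite Implementation with Private Information and Evidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the social choice functions that a finite mechanism can implement exactly, in all mixed-strategy Bayesian equilibria, when lotteries and transfers are available. There are three or more agents, whose preferences, beliefs and hard evidence are private information. Values may be interdependent, and the type space is finite, nonredundant and of full support. A social choice function is implementable if and only if it satisfies mixed Bayesian monotonicity and a new condition, *stability*: it must extend to a rule under which types are revealed with strict incentives once agents observe rare, payoff-irrelevant private signals. If the function prescribes no transfers, those of the mechanism are off the equilibrium and arbitrarily small. Stability follows from incentive compatibility unless binding incentive constraints form a cycle. It cannot be dropped: some functions are implementable with an integer game but by no finite mechanism, however large the transfers.

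## 1 Introduction

Consider a court which must divide the task of cleaning a river among several firms. Each firm knows its own discharges and holds records which it may disclose or withhold. It can only guess what its neighbors have discharged and what they can prove. The court wants a procedure in which every equilibrium produces the right division. Which rules admit such a procedure?

A health authority choosing among treatment programs faces the same question. Each hospital has private trial data, only part of which can be documented, and the value of a program to one hospital depends on what the others have found.

When the state is common knowledge among the agents and transfers are available, the answer is known. Banerjee, Chen and Sun (2024) implement every rule that is measurable with respect to the evidence, and Chen, Kunimoto, Sun and Xiong (2022) implement every Maskin-monotonic rule. Both use finite mechanisms and account for mixed strategies, and so meet the objections of Jackson (1992) to integer and modulo games. Both also check one agent's report against another's, which is impossible in the two situations above.

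With private information, the general characterizations (Jackson 1991; Serrano and Vohra 2010) rely on the devices that Jackson criticized. A recent survey lists implementation by finite mechanisms under incomplete information among the main unsolved problems of the field (Novikov 2026).

We solve this problem for three or more agents with quasilinear utilities, on every nonredundant finite type space with full support. A social choice function is implementable by a finite mechanism if and only if it is *monotonic* and *stable* (Theorem 1). Monotonicity is the mixed Bayesian monotonicity of Serrano and Vohra, adapted to evidence. Stability is new. It asks that the function can be made strictly incentive compatible by changing it only after rare signals, which are observed privately and must themselves be elicited. The theorem includes the classical model without evidence.

The characterization has three consequences. First, the size of transfers does not matter. If a rule that prescribes no transfers is finitely implementable at all, then arbitrarily small off-equilibrium transfers suffice.

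Second, integer games are usually dispensable. An incentive compatible function is stable unless its binding incentive constraints form a cycle through types that have the same beliefs and evidence but are treated differently (Theorem 2). When distinct types hold distinct evidence, incentive compatibility alone is necessary and sufficient for full implementation.

Third, integer games are not always dispensable. We exhibit a function that is incentive compatible, monotonic and measurable in the sense of Abreu and Matsushima (1992b), but that no finite mechanism implements (Theorem 3). The three previously known necessary conditions therefore do not suffice, even with lotteries and unlimited transfers.

Section 2 sets out the model and the two conditions. Section 3 states the characterization, constructs the mechanism and proves that it implements. Sections 4 and 5 show when stability holds and how it can fail. Section 6 discusses related work. The Appendix contains the proof of necessity and the remaining proofs.

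## 2 Model

### 2.1 Environment

There are $n\ge 3$ agents, whose indices are read modulo $n$, and a finite set $A$ of alternatives. An outcome in $X=\Delta(A)\times\mathbb R^n$ consists of a lottery and a transfer to each agent. A random outcome is identified with its mean.

Agent $i$ privately observes a type $t_i$ in a finite set $T_i$. At the profile $t\in T=\prod_iT_i$, his utility from an outcome $x$ with transfers $\tau$ is
$$u_i(x,t)=\sum_a x(a)v_i(a,t)+\tau_i .$$
Type $t_i$ has a belief $p_i(\cdot\mid t_i)$ with full support on $T_{-i}$. No common prior is assumed. We write $\underline p>0$ for the smallest of the probabilities $p_i(t_{-i}\mid t_i)$.

The designer knows the environment and wishes to implement a social choice function (SCF) $f:T\to X$. An *act* for agent $i$ is a map $y:T_{-i}\to X$. Its value to $t_i$ is
$$U_i(y\mid t_i)=\sum_{t_{-i}}p_i(t_{-i}\mid t_i)\,u_i(y(t_{-i}),t).$$
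Two types are *equivalent*, written $s_i\sim t_i$, if $f(s_i,\cdot)=f(t_i,\cdot)$.

### 2.2 Evidence

Type $t_i$ holds a finite, possibly empty, set $\mathcal E_i(t_i)$ of articles of evidence and may present any subset of it. This is the usual normality assumption. We write $s_i\preceq t_i$ if $\mathcal E_i(s_i)\subseteq\mathcal E_i(t_i)$, so that $t_i$ can imitate $s_i$. The SCF is *incentive compatible* if $U_i(f(t_i,\cdot)\mid t_i)\ge U_i(f(s_i,\cdot)\mid t_i)$ whenever $s_i\preceq t_i$.

Following Abreu and Matsushima (1992b), we sort types by what can be elicited from them. Let $\Pi_i^0$ partition $T_i$ according to evidence. For $h\geq 1$, two types share a cell of $\Pi_i^h$ if they share a cell of $\Pi_i^{h-1}$ and their values for $\Pi^{h-1}_{-i}$-measurable acts differ by a constant. We assume throughout that the type space is *nonredundant*: for some $h$, all these cells are singletons.

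If no two types are equivalent, this assumption costs nothing. A finite mechanism always has an equilibrium in which types that are never separated behave alike.

### 2.3 Illustrating Example

Three agents have independent, equally likely types in $\{0,1\}$ and no evidence. An alternative is a pair $(a,b)\in\{0,1\}^3\times\{0,1\}$, and
$$v_i((a,b),t)=t_i\,\Delta_i(a,t_{-i})+b\,t_{i+1},$$
where $\Delta_i$ is given by the following table.

| Ones in $t_{-i}$ | $a_{-i}=t_{-i},\ a_i=0$ | $a_{-i}=t_{-i},\ a_i=1$ | $a_{-i}\ne t_{-i}$ |
|---|---|---|---|
| 0 | 0 | $-8$ | 21 if $a$ has exactly one 1; otherwise 1 |
| 1 | 0 | 1 | 5 |
| 2 | 0 | 6 | 5 |

The SCF chooses $(a,b)=(t,0)$ and no transfers. Since $-8+1+1+6=0$, every type is indifferent between the two reports when the others are truthful. Hence $f$ is incentive compatible.

The mean of $\Delta_i$ is $17/4$ at $a=(1,1,1)$ and $15/4$ at $a=(0,0,0)$. The two types therefore rank constant acts differently, and the type space is nonredundant. We return to this example in Section 5.

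### 2.4 Monotonicity and Implementation

A *mechanism* consists of message sets $M_i$ and an outcome function $g:\prod_iM_i\to X$. Each message carries a set of articles and is available to the types who hold them. Every type has some available message. The mechanism is *finite* if each $M_i$ is finite. By an equilibrium we mean a mixed-strategy Bayesian Nash equilibrium. Every finite mechanism has one.

**Definition 1.** An SCF $f$ is *finitely implementable* if there is a finite mechanism such that $g(m)=f(t)$ for every equilibrium $\sigma$, every $t$, and every $m$ in the support of $\sigma(t)$.

A *deception* $\alpha$ assigns to each type $t_i$ a distribution $\alpha_i(\cdot\mid t_i)$ over $\{s_i:s_i\preceq t_i\}$. It is *harmful* if $f(s)\ne f(t)$ for some $t$ and some $s$ in the support of $\alpha(\cdot\mid t)$. For an act $y$, let $y\circ\alpha$ be the act $t_{-i}\mapsto\sum_{s_{-i}}\alpha_{-i}(s_{-i}\mid t_{-i})\,y(s_{-i})$.

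A *challenge* for $t_i$ is an act that tempts no type holding the evidence of $t_i$ when the others are truthful. The set of challenges is
$$Y_i(t_i)=\{y:\ U_i(y\mid t_i')\le U_i(f(t_i',\cdot)\mid t_i')\ \text{ for all } t_i'\succeq t_i\}.$$

**Definition 2.** An SCF $f$ is *monotonic* if for every harmful deception $\alpha$ there are $i$, $t_i$ and $y\in Y_i(t_i)$ such that
$$U_i(y\circ\alpha\mid t_i)>\sum_{s_i}\alpha_i(s_i\mid t_i)\,U_i(f(s_i,\cdot)\circ\alpha\mid t_i).$$

### 2.5 Stability

Suppose that each agent also observes a private *signal* $r_i\in\{0,\dots,N\}$. Signals are payoff-irrelevant, independent of each other and of the types, and satisfy
$$\Pr(r_i\ge k)=\varepsilon^k,\qquad k=0,\dots,N.$$
An *extension* of $f$ is a map $F:T\times\{0,\dots,N\}^n\to X$ with $F(t,0)=f(t)$. Let $V_i^F(s_i,r_i\mid t_i)$ be the expected utility of $t_i$ from reporting $(s_i,r_i)$ to $F$ when the others report their types and signals truthfully. It is a polynomial in $\varepsilon$.

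**Definition 3.** An SCF $f$ is *stable* if, for some $N\geq 1$, it has an extension $F$ such that for all sufficiently small $\varepsilon>0$ and all $i$ and $t_i$:

- (s1) $V_i^F(t_i,r_i\mid t_i)$ does not depend on $r_i$;
- (s2) $V_i^F(t_i,0\mid t_i)>V_i^F(s_i,r_i\mid t_i)$ for all $r_i$ and all $s_i\preceq t_i$ with $s_i\ne t_i$.

Thus $F$ is incentive compatible in the enlarged environment, and strictly so for misreports of the type. Letting $\varepsilon\to0$ shows that a stable SCF is incentive compatible. The condition refers only to truthful behavior, and for given $N$ its constraints are linear in $F$.

Stability is restrictive only because the signals are private. A designer who observed a rare event herself could use it to offer a menu that separates the types. An agent who is asked to report the event may profit from triggering that menu.

**Observation 1.** An extension can be modified in the following ways.

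(a) $N$ can be increased without changing any payoff, by treating higher signals as the former top signal.

(b) Any polynomial $\sum_{k\ge1}c_k\varepsilon^k$ can be added to every type's payoff from a given report $(s_i,r_i)$, by paying $\sum_kc_k\mathbf 1\{r_{i+1}\ge k\}$ after that report.

(c) For $K\geq 1$, the loss of $t_i$ from claiming $s_i$ can be increased by $\varepsilon^K\|p_i(\cdot\mid s_i)-p_i(\cdot\mid t_i)\|^2$. To do so, pay the quadratic score $2p_i(s_{-i}\mid s_i)-\|p_i(\cdot\mid s_i)\|^2$ whenever $r_{i+1}\ge K$.

## 3 Implementing Mechanism

**Theorem 1.** *An SCF is finitely implementable if and only if it is monotonic and stable. If such an SCF prescribes no transfers, then all transfers of the mechanism can be kept below any given positive bound in absolute value.*

Necessity is proved in Appendix A.4. The idea is to give each type a small bonus for imitating nonequivalent types. A finite mechanism still has an equilibrium after this perturbation, and it lies near an equilibrium that yields $f$. The rare messages sent in it must offset the bonus, and they supply the signals of Definition 3.

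In the rest of this section we fix a monotonic and stable $f$ and prove sufficiency.

### 3.1 Building Blocks

The first block is a version of the separating rule of Abreu and Matsushima (1992b). The second is a convenient form of the extension. Both lemmas are proved in the Appendix.

**Lemma 1.** *There are $\varphi:T\to X$ and $\gamma>0$ with the following property. Let $h\geq 0$, and suppose that at every $t_{-i}$ the other agents' possibly random reports lie in the cell $\Pi^{h-1}_{-i}(t_{-i})$, with no restriction if $h=0$. Then under $\varphi$, type $t_i$ obtains at least $\gamma$ more from the truth than from any $s_i\preceq t_i$ outside $\Pi_i^h(t_i)$. In particular, $\varphi$ is strictly incentive compatible. Its transfers can be made arbitrarily small.*

**Lemma 2.** *There are $N$, an extension $F$, $c>0$ and $\varepsilon_0\in(0,1)$ such that:*

*(a) $V_i^F(t_i,r_i\mid t_i)-V_i^F(s_i,r_i\mid t_i)\ge c\,\varepsilon^N$ whenever $\varepsilon\le\varepsilon_0$, $s_i\preceq t_i$ and $s_i\neq t_i$;*

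*(b) the difference $u_i(F(t,r_i,r_{-i}),t)-u_i(F(t,0,r_{-i}),t)$ does not depend on $r_{-i}$ and has mean zero under $p_i(\cdot\mid t_i)$.*

By (b), when types are reported truthfully, each agent is indifferent among signals however the others choose theirs.

The third block is a finite list of challenges. Let $\bar\tau$ exceed every transfer of $f$ in absolute value. The acts in $Y_i(t_i)$ with transfers in $[-\bar\tau,\bar\tau]$ form a polytope. Let $\hat Y_i(t_i)$ be its set of vertices.

**Observation 2.** If $\alpha$ is harmful, then there are $i$, $t_i$, a claim $s_i$ with $\alpha_i(s_i\mid t_i)>0$, and $y\in\hat Y_i(t_i)$ such that $U_i(y\circ\alpha\mid t_i)>U_i(f(s_i,\cdot)\circ\alpha\mid t_i)$.

*Proof.* Monotonicity gives the inequality for some such $s_i$ and some $y\in Y_i(t_i)$. By incentive compatibility, $f(s_i,\cdot)\in Y_i(t_i)$. Moving $y$ toward $f(s_i,\cdot)$ preserves the inequality and brings $y$ into the polytope. The inequality then holds at some vertex. ∎

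### 3.2 Message Space

A message of agent $i$ consists of two *drafts* and some *side bets*. A draft contains:

- a *claim* $s_i\in T_i$ and a *confirmation* $s_i'\in T_i$;
- a *signal* $r_i\in\{0,\dots,N\}$;
- either no challenge, or a type $t_i'$ together with a challenge $y_i\in\hat Y_i(t_i')$;
- if $i\le3$, a *level* $\ell_i\in\{0,\dots,L\}$.

The message carries the evidence of every type named in either draft.

The side bets of agent $i$ are an *alarm* $z_i\in\{0,1\}$, a *vote* $b_{ij}\in\{0,1\}$ for each $j\ne i$, and *forecasts* $c_{i1},\dots,c_{iL}\in\{0,1\}$.

Agent $i+1$ places further side bets as the *monitor* of agent $i$. For each $\hat s_i\in T_i$ and $k\in\{1,\dots,N\}$, he chooses a *sign* $\nu_i(\hat s_i,k)\in\{-1,1\}$. For each triple $(\hat s_i,\hat s_{i-1},k)$, he may also file either or both of two *complaints*.

A message is *split* if its two drafts have different claims. It is *irregular* if it is split, contains a challenge, contains a draft whose claim and confirmation differ, or files a complaint. Let $\iota_i$ be the indicator that the message of agent $i$ is irregular.

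### 3.3 Outcome

The designer selects one draft of each agent by independent fair coins. From now on $s$, $s'$, $r$ and $\ell$ refer to the selected drafts. Put
$$\lambda=\frac{\operatorname{median}(\ell_1,\ell_2,\ell_3)}{L},\qquad \chi=\frac1n\sum_j\mathbf 1\{r_j=r_{j+1}=N\}.$$
Let $x_i=y_i(s_{-i})$ if the selected draft of $i$ contains a challenge $y_i$, and $x_i=f(s)$ otherwise. The outcome is
$$\rho_0\big[(1-\lambda)f(s)+\lambda\varphi(s)\big]+\rho F(s,r)+\rho\sum_ix_i+\rho'\big[(1-\chi)f(s)+\chi\varphi(s')\big],\tag{1}$$
where $\rho_0=1-(n+1)\rho-\rho'$.

### 3.4 Transfers

Four transfers are added to (1). The first is active when the monitor raises his alarm. It rewards splitting, fines challenges, and pushes the signal in the direction of the monitor's signs:
$$\tau_i^1=\kappa z_{i+1}\Big(\mathbf 1\{\text{split}\}-\mathbf 1\{\text{selected draft challenges}\}+\sum_{k=1}^{r_i}\omega_k\,\nu_i(s_i,k)\Big).$$
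Here $\omega_1=N$ and $\omega_k=1$ for $k\geq2$.

The second applies to $i\le3$ and ties the levels to the forecasts. With $\bar\ell_i=\max_{j\ne i}\sum_kc_{jk}$,
$$\tau_i^2=-\kappa\Big(\frac{|\ell_i-\bar\ell_i|}{L}+\mathbf 1\{\ell_i=\max_{j\le3}\ell_j>\bar\ell_i\}+\mathbf 1\{\ell_i=\min_{j\le3}\ell_j<\bar\ell_i\}\Big).$$

The third settles the alarm, the votes and the forecasts:
$$\frac{\tau_i^3}{\zeta}=z_i\Big(\sum_{j\ne i}b_{ji}-\frac12\Big)+\sum_{j\ne i}b_{ij}\Big(\sum_{l\ne i}\big(\iota_l/\delta+\mathbf 1\{r_l=N\}\big)-z_j\Big)+\sum_{k=1}^Lc_{ik}\Big(\sum_{l\ne i}\iota_l-w_k\Big).$$

The fourth pays the monitor $i+1$. Fix a triple $(\hat s_i,\hat s_{i-1},k)$. Let $J$ be the indicator that agents $i$ and $i-1$ send unsplit messages with claims $\hat s_i$ and $\hat s_{i-1}$, and put
$$P=J\cdot\mathbf 1\{r_i\ge k-1,\ r_{i-1}\ge1\},\qquad Q=J\cdot\mathbf 1\{r_i\ge k\}.$$
The two complaints for this triple pay, if filed,
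$$\zeta\big(\beta'z_i+(1-\eta)P-Q\big)\qquad\text{and}\qquad\zeta\big((1-\eta)Q-P\big).$$

To pay for the signs, fix a reference type $t_j^\circ$ for each agent $j$. The sign $\nu_i(\hat s_i,k)$ pays $\zeta\,\nu_i(\hat s_i,k)(P-Q)$, where $P$ and $Q$ belong to the triple $(\hat s_i,t^\circ_{i-1},k)$. There is one exception, the *master sign* $\nu_1(t_1^\circ,1)$, which pays instead
$$\zeta\,\nu_1(t_1^\circ,1)\big(\beta z_1-\mathbf 1\{\text{agent 1 is unsplit},\ s_1=t_1^\circ,\ r_1=N\}\big).$$

The parameters are positive and are chosen in three groups. Each group is sufficiently small given the building blocks and the earlier groups:
$$(\eta,\rho,\beta),\qquad\text{then }(\kappa,\beta'),\qquad\text{then }(\rho',1/L,\bar w).$$
In particular, $2n\beta/\underline p^2<\varepsilon_0^N$. We then set $w_k=\underline p\,\bar w\,(\underline p/2n)^{L-k}$ and $\delta=w_1/n$. The scale $\zeta>0$ is arbitrary.

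### 3.5 Proof Sketch

Challenges upset every harmful deception. The difficulty is to exclude equilibria in which challenges, or other irregular messages, are actually sent. Let $w$ be their probability.

If $w$ is not small, the forecasts raise the levels until $\varphi$ replaces $f$. All claims are then true by iterated dominance.

If $w$ is small, the votes raise alarms with a probability of order $\theta$, which is much larger than $w$. Since splitting is then rewarded, a type who does not always split must have a unique best claim. Complaints and confirmations show that this claim is the truth.

In both cases, the monitors' signs force the reported signals to have the distribution of Section 2.5, with $\varepsilon^N$ of order $\beta\theta$. Stability now provides an incentive for truth-telling of order $\theta$. This outweighs the disturbance caused by the irregular messages. Hence none is sent, and the signals alone are too rare to sustain the alarms.

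### 3.6 Proof of Implementation

Fix an equilibrium. A message or draft is *used* by a type if he sends it with positive probability. Let $q_i(t_i)$ be the probability that the selected signal of $t_i$ equals $N$, and put
$$w=\max_{i,t_i}\mathbb E[\iota_i\mid t_i],\qquad\Theta=\max_{i,t_i}\big(\mathbb E[\iota_i\mid t_i]/\delta+q_i(t_i)\big),\qquad\theta=\min\{1,\Theta\}.$$
Since $\delta\le\bar w$, these definitions give
$$q_i(t_i)\le\theta,\qquad w\ge\delta\Rightarrow\theta=1,\qquad w\le\bar w\Rightarrow w\le\bar w\theta.\tag{2}$$
Below, $C$ denotes constants that depend only on the environment and the building blocks.

The payoff from a message is the sum of the average value of its two drafts, the bonus for splitting, and one term for each side bet. The term for a side bet depends only on that bet and on the other agents' messages. We use three consequences repeatedly:

- Each side bet is chosen optimally on its own.
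- A used draft is optimal among the available drafts with the same claim.
- A used draft is within twice the expected splitting bonus of the best available draft.

#### 3.6.1 Preliminary Results

**Claim 1.** *For all $i\ne j$ and $t_i$, $\ \underline p^2\theta\le\mathbb E[z_j\mid t_i]\le n\theta/\underline p$.*

*Proof.* Let $\bar z$ be the largest probability with which a type of $j$ raises the alarm. Every type of another agent assigns this alarm a probability in $[\underline p\bar z,\bar z]$.

If $\underline p\bar z>n\Theta$, then all votes $b_{ij}$ equal 0. Hence $\bar z=0$, a contradiction.

If $\bar z<\underline p\theta$, choose an agent $i$ who differs from $j$ and from an agent attaining $\Theta$. Every type of $i$ sets $b_{ij}=1$. Hence $\bar z=1$, again a contradiction.

Thus $\underline p\theta\le\bar z\le\min\{1,n\Theta/\underline p\}$, which gives the claim. ∎

**Claim 2.** *The values of $\lambda$ lie in a fixed interval of length $1/L$. If $w<\delta$, then $\lambda=0$. If $w>\bar w$, then $\lambda=1$.*

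*Proof.* Let $k^-$ count the thresholds $w_k<\underline pw$, and let $k^+$ count those with $w_k\le nw$. Consecutive thresholds have ratio $2n/\underline p$, so $k^+\le k^-+1$. Also, $k^+=0$ if $w<\delta$, and $k^-=L$ if $w>\bar w$. It therefore suffices to show that all used levels lie in $[k^-,k^+]$.

Every agent sets $c_{jk}=0$ for $k>k^+$. Every agent other than one attaining $w$ sets $c_{jk}=1$ for $k\le k^-$. As $n\ge3$, we always have $\bar\ell_i\in[k^-,k^+]$.

Suppose that the highest used level $\ell^*$ exceeds $k^+$, and let a type who uses it lower it by one. He saves $\kappa/L$ and incurs no new fine. If another agent's selected level is $\ell^*$, he saves a further $\kappa$, while the change in $\lambda$ costs at most $C/L<\kappa$. Otherwise the median does not change. The deviation is therefore profitable. The argument for the lowest level is symmetric. ∎

**Claim 3.** *Suppose that, for every agent $j$, the numbers $q_j(t_j)$ are positive and within a factor $(1-\eta)^{-3N}$ of one another. Then every used draft has a true confirmation.*

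*Proof.* The confirmation affects the sender's payoff only through the term $\rho'\chi\varphi(s')$. Fix a draft of agent $i$. Then $\mathbb E[\chi\mid t_{-i}]$ is a polynomial of degree at most two in the $q_j(t_j)$, with nonnegative coefficients. It is positive, because it contains the term for agents $i+1$ and $i+2$. It therefore varies with $t_{-i}$ by a factor of at most $(1-\eta)^{-6N}$.

Suppose inductively that all used confirmations lie in the true cells of $\Pi^{h-1}$. By Lemma 1, replacing a confirmation outside $\Pi_i^h(t_i)$ by the truth gains at least a positive multiple of $\gamma-C\eta>0$. Nonredundancy completes the proof. ∎

#### 3.6.2 Eliminating False Claims

Let $\pi_k(t_i)$ be the probability that the selected signal of $t_i$ is at least $k$, conditional on his message being unsplit.

**Claim 4.** *Suppose that $\theta>0$. Then every type splits with probability at most $\bar w\theta$, and every used unsplit message has true claims. If $w>\bar w$, then all used claims are true.*

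*Proof.* First let $w>\bar w$, so that $\lambda=1$. Suppose inductively that all used claims lie in the true cells of $\Pi^{h-1}$. Replacing a claim outside $\Pi_i^h(t_i)$ by the truth gains at least $\rho_0\gamma-C(\rho+\rho'+\kappa)>0$, net of any lost bonus. Hence all claims are true, and no message is split.

Now let $w\le\bar w$. The bound on splitting follows from (2). Since $w<1$, each type uses some regular message. In particular, no complaint has a positive expected payment.

Suppose that a type used two unsplit messages with different claims. All four drafts would have the same value. By combining one draft from each message he would also collect the splitting bonus, which is positive by Claim 1. So each type makes a single claim in his unsplit messages.

Suppose that some $\hat s_i$ is the unsplit claim of no type. For any triple containing it we have $P=Q=0$, so the first complaint has a positive expected payment. This is impossible. Hence, for each agent, the map from types to unsplit claims is a bijection.

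Fix types $t_i$ and $t_{i-1}$, and let $e=\pi_1(t_{i-1})$. Consider the triple formed by their unsplit claims and $k$. For any type of the monitor,
$$\mathbb E P=\mathbb E J\cdot \pi_{k-1}(t_i)\,e,\qquad\mathbb E Q=\mathbb E J\cdot \pi_k(t_i),\qquad0<\mathbb E J\le1.\tag{3}$$
Since neither complaint is profitable,
$$(1-\eta)\,e\,\pi_{k-1}(t_i)+\beta'\underline p^2\theta\ \le\ \pi_k(t_i)\ \le\ (1-\eta)^{-1}e\,\pi_{k-1}(t_i).$$
Thus, for every $t_i$, the number $\pi_N(t_i)$ is at least $\beta'\underline p^2\theta$ and lies within a factor $(1-\eta)^{-N}$ of $e^N$.

Moreover, $|q_i(t_i)-\pi_N(t_i)|\le\bar w\theta$, and $\bar w$ is small relative to $\eta\beta'$. So Claim 3 applies and all confirmations are true. In a regular message the claim equals the confirmation. Hence each type's unsplit claim is the truth. ∎

#### 3.6.3 The Distribution of Signals

**Claim 5.** *Suppose that $\theta>0$. Then there is $\varepsilon$ such that $\pi_k(t_i)=\varepsilon^k$ for all $i$, $t_i$ and $k$, and*
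$$\underline p^2\beta\theta\le\varepsilon^N\le2n\beta\theta/\underline p^2.\tag{4}$$
*In particular, $0<\varepsilon<\varepsilon_0$.*

*Proof.* Consider changing the signal in a draft with a true claim. By Lemma 2(b) and Claim 4, the value of the term $\rho F$ changes by at most $C\bar w\theta$. By (2), the value of the last term of (1) changes by at most $C\rho'\theta$.

By Claim 1, a sign that the monitor chooses with probability one contributes at least $\kappa\underline p^2\theta$ in absolute value to the expectation of $\tau_i^1$. This outweighs both changes. Hence, in the unsplit messages of $t_i$:

- if $\nu_i(t_i,k)=1$ with probability one, the signal $k-1$ is not used;
- if $\nu_i(t_i,k)=-1$ with probability one, the signal $k$ is not used;
- if $\nu_i(t_i,1)=-1$ with probability one, only the signal 0 is used, because $\omega_1=N$.

Put $e_j=\pi_1(t_j^\circ)$. By (3), every sign other than the master sign agrees with the sign of $e_{i-1}\pi_{k-1}(t_i)-\pi_k(t_i)$ whenever this number is nonzero. We show that the number is zero.

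If it is positive, then the signal $k-1$ is not used. So $\pi_k(t_i)=\pi_{k-1}(t_i)$, a contradiction.

If it is negative for some $k$, take the largest such $k$. Then $e_{i-1}<1$, $\pi_k(t_i)>0$, and the signal $k$ is not used. With the convention $\pi_{N+1}=0$, we obtain
$$\pi_k(t_i)=\pi_{k+1}(t_i)\le e_{i-1}\pi_k(t_i),$$
again a contradiction.

Thus $\pi_k(t_i)=e_{i-1}\pi_{k-1}(t_i)$ for all $(i,t_i,k)\ne(1,t_1^\circ,1)$. Taking $t_i=t_i^\circ$ and $k=1$ gives $e_1=\dots=e_n$. Call this number $\varepsilon$. Then $\pi_k(t_i)=\varepsilon^k$ throughout.

It remains to use the master sign. For every type of agent 2, the indicator in its payment has expectation in $[\underline p\,\varepsilon^N/2,\ \varepsilon^N]$. If the lower bound in (4) fails, Claim 1 shows that the master sign equals 1. Then $\varepsilon=1$, which satisfies that bound. If the upper bound fails, the master sign equals $-1$. Then $\varepsilon=0$, which satisfies that bound. Both cases are contradictory. ∎

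#### 3.6.4 Eliminating Irregular Messages

**Claim 6.** *$\theta=0$.*

*Proof.* Suppose that $\theta>0$. We exclude each kind of irregular message in turn.

*Splits.* By Claim 4, we may assume that $w\le\bar w$. Take a used draft with a false claim. Replace the claim by the truth and remove any challenge.

The others' selected drafts have true claims and no challenges, except with probability at most $n\bar w\theta$. Up to an error of the same size, their signals have the distribution in Claim 5. Both $f$ and $\varphi$ are incentive compatible, and no challenge is profitable against true claims. By Claim 2 and (2), either $\lambda=0$, or $\theta=1$ and $\lambda$ is constant up to $1/L$. The gains are therefore bounded below as follows.

| Source | Gain is at least |
|---|---|
| first term of (1) | $-C(\bar w+1/L)\theta$ |
| $\rho F$ | $\rho c\,\varepsilon^N-C\bar w\theta$ |
| $\rho\sum_jx_j$ | $-C\bar w\theta$ |
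| last term of (1) | $-C(\bar w+\rho')\theta$ |
| transfers, including any lost bonus | $-C\kappa\theta$ |

By (4), the total is at least $\theta\big[\rho c\,\underline p^2\beta-C(\kappa+\rho'+1/L+\bar w)\big]>0$. Hence all claims are true and no message is split.

*Challenges.* Against true claims, a challenge gains nothing and incurs a positive expected fine.

*False confirmations.* Now $q_i(t_i)=\varepsilon^N>0$ for all types, so Claim 3 applies.

*Complaints.* For every triple, (3) and (4) give $\mathbb EP=\mathbb EQ\ge\underline p^3\beta\theta$. Each complaint therefore pays at most $\zeta\theta(n\beta'/\underline p-\eta\underline p^3\beta)<0$ in expectation.

It follows that $w=0$, so that $\Theta=\varepsilon^N$. But (4) and the choice of $\beta$ give $\varepsilon^N<\theta\le\Theta$, a contradiction. ∎

#### 3.6.5 Implementation

**Claim 7.** *At every $t$, each used message profile yields $f(t)$, and the four transfers are zero.*

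*Proof.* By Claim 6, no irregular message and no signal $N$ is used. By Claims 1 and 2 and their proofs, all alarms, forecasts and levels are zero.

Suppose that agent $i-1$ uses a draft with a claim $\hat s_{i-1}$ and a positive signal. Let $\hat s_i$ be a claim used by agent $i$, and let $k-1<N$ be the highest signal used with it. For the triple $(\hat s_i,\hat s_{i-1},k)$ we have $\mathbb EP>0=\mathbb EQ$. The first complaint is then filed, which is a contradiction. Hence all signals are zero.

It follows that the four transfers vanish and that (1) reduces to $f(s)$. The claims define a deception. If it were harmful, Observation 2 would give a type who gains by adding a challenge to a used draft, since no fine applies when alarms are zero. So the deception is not harmful, and $f(s)=f(t)$. ∎

This proves sufficiency. Finally, suppose that $f$ prescribes no transfers. Every transfer then comes from $\varphi$ or is multiplied by $\rho$, $\rho'$, $\kappa$ or $\zeta$. Each of these can be made as small as we wish, with $\zeta$ chosen last. This proves the second statement of Theorem 1.

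### 3.7 Discussion

The mechanism has a simple pure equilibrium. Each agent names his type, presents his evidence, makes no challenge or complaint, and sets his signal, level, alarm, votes and forecasts to zero. No unilateral deviation changes $\lambda$ or $\chi$ or earns a positive payment from the four transfers. The remaining deviations are unprofitable by incentive compatibility, the definition of a challenge, and Lemma 2 at $\varepsilon=0$.

The rest of the construction serves only to remove other equilibria. It identifies what finite mechanisms can achieve and is not offered as a practical procedure. Unlike the mechanism of Banerjee, Chen and Sun (2024), it is not direct, and it depends on the utility functions and beliefs.

## 4 When Stability Holds

Only binding incentive constraints can obstruct stability. We now show that they must form a particular kind of cycle.

**Definition 4.** An incentive compatible SCF is *acyclic* if the following holds. Let $t_i^1,\dots,t_i^K$ be distinct types with the same evidence and the same beliefs, and put $t_i^{K+1}=t_i^1$. If each $t_i^k$ is indifferent between $f(t_i^k,\cdot)$ and $f(t_i^{k+1},\cdot)$, then these types are all equivalent.

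**Theorem 2.** *Every acyclic incentive compatible SCF is stable. Such an SCF is therefore finitely implementable if and only if it is monotonic.*

The proof is in Appendix A.3. Transfers alone break ties between types with different beliefs, and ties that lie on no cycle. The substance of the theorem is that equivalent types can always be separated as well. This requires lotteries, and with interdependent values the agents who trigger a lottery may gain by doing so under a false claim. We let every pair of agents trigger lotteries and show by duality that these gains can be made to offset each other.

**Corollary 1.** *Incentive compatibility and monotonicity are necessary and sufficient for finite implementation in each of the following cases:*

*(a) any two types of an agent differ in evidence or in beliefs;*

*(b) values are private and there is a common prior;*

*(c) some agent has only one type.*

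*Proof.* Necessity follows from Theorem 1. For sufficiency we verify stability. In case (a), acyclicity is immediate.

In case (b), suppose that a cycle violates acyclicity. Let each $t_i^k$ claim $t_i^{k+1}$ with a small probability, inversely proportional to the prior probability of $t_i^k$. Let all other claims be true. This deception is harmful. Since the types on the cycle have the same beliefs, the joint distribution of claims equals the prior. With private values, every type then evaluates every act as he does under truth-telling, and he obtains his truthful payoff. So no challenge is profitable, contrary to monotonicity.

In case (c), let $j$ be the agent with one type, and take $N=1$. Let $F=f$ if $r_j=0$. If $r_j=1$, let $F$ be $\varphi$ plus a constant payment that makes $j$ indifferent between his two signals. Then (s1) and (s2) hold. ∎

**Corollary 2.** *If distinct types of each agent hold distinct evidence, then an SCF is finitely implementable if and only if it is incentive compatible.*

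*Proof.* By Corollary 1(a), it suffices to verify monotonicity. Under a harmful deception some agent $j$ lies, and each lie lowers the number of articles $|\mathcal E_j(s_j)|$. Choose $i\ne j$, a type $t_i$ with maximal evidence, and his best claim $s_i$ against the deception. Add to $f(s_i,\cdot)$ the following payment to $i$:
$$\mathbb E\big[|\mathcal E_j(t_j)|\ \big|\ t_i\big]-|\mathcal E_j(s_j)|.$$
The payment has mean zero for $t_i$ under truth-telling, and no other type can imitate $t_i$. The resulting act is therefore a challenge. By full support, it is strictly profitable against the deception. ∎

## 5 The Necessity of Infinite Mechanisms

Every incentive compatible and monotonic SCF is implemented by the following infinite mechanism. Each agent sends a claim, possibly a challenge, and a positive integer $k_i$. The outcome is $\frac1n\sum_ix_i$, with $x_i$ as in Section 3.3. In addition, agent $i$ receives $1-1/k_i$ whenever another agent challenges.

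Truth-telling without challenges is an equilibrium. If anyone challenged with positive probability, the others would have no best response. So no equilibrium contains a challenge, and Observation 2 excludes harmful deceptions.

Stability is thus exactly what the designer must add when she gives up this device. The addition is a real one.

**Theorem 3.** *The SCF of Section 2.3 is incentive compatible and monotonic, and its type space is nonredundant, but it is not stable. It is implemented by an infinite mechanism and by no finite mechanism.*

The proof is in Appendix A.5. In the example, a rare signal can be elicited only if its consequences do not attract the sender's other type. The numbers are chosen so that any such change in $a$ weakens the incentives of some agent who has received no signal. Since every incentive constraint binds, there is no room for this.

## 6 Related Literature

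Bayesian monotonicity originates with Postlewaite and Schmeidler (1986), Palfrey and Srivastava (1989) and Jackson (1991). Serrano and Vohra (2010) give its mixed version and characterize mixed implementation by unrestricted mechanisms. Peralta (2019) studies Bayesian implementation with verifiable information. Our challenges are the auxiliary messages of Mookherjee and Reichelstein (1990).

Dutta and Sen (1994) give a two-agent, two-outcome example in which Bayesian implementation requires infinitely many messages. Theorem 3 shows that the phenomenon survives with three agents, lotteries and unlimited transfers. Theorem 1 identifies its source in our setting.

Ben-Porath and Lipman (2012) and Kartik and Tercieux (2012) study full implementation with evidence under complete information. Our starting point, Banerjee, Chen and Sun (2024), removes integer games from that theory. Banerjee and Chen (2022) let evidence be private and characterize the rules that are implementable for all bounded utilities. In their finite-mechanism result the state is common knowledge, and their extension to uncertain states uses an infinite mechanism. We allow all information to be private and let the designer exploit preferences. Because we assume full support, our theorem complements the complete-information results and does not contain them.

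Abreu and Matsushima (1992a, 1992b) use finite mechanisms but allow a wrong outcome with small probability. Lemma 1 is their construction, and the fine on extreme levels is in the spirit of their fine on the first deviator. Chen, Kunimoto, Sun and Xiong (2022) obtain exactness under complete information by invoking separating lotteries only after a disagreement or a challenge. We follow that idea. With private information the triggering event is itself subject to incentive constraints, which is why stability appears. Banerjee and Chen (2022) likewise use forecasts to turn rare events into incentives.

Ollár and Penta (2017) and Whitmeyer (2026) obtain uniqueness in direct mechanisms by designing the transfers paid in equilibrium. The former impose moment conditions on beliefs, and the latter assumes independent private values and strict incentive compatibility. We require equilibrium outcomes and transfers to be exactly those of $f$.

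Three techniques come from elsewhere. The necessity proof combines the perturbation argument behind strategic stability (Kohlberg and Mertens 1986) with curve selection. The use of auxiliary players to multiply probabilities appears in Datta (2003) and in Daskalakis, Goldberg and Papadimitriou (2009). Reading dual multipliers as Markov chains, as in Lemma 3, follows Hart and Schmeidler (1989) and Myerson (1997).

## 7 Conclusion

On nonredundant type spaces with full support and three or more agents, finite mechanisms with transfers implement exactly the monotonic and stable social choice functions. Stability reduces to incentive compatibility except at cycles of binding constraints, and at such cycles it can fail.

Several questions remain. We do not treat two agents, redundant types, or beliefs without full support. We also give no general bound on the number of signals in Definition 3. A computable bound would turn the characterization into a decision procedure.

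## A Appendix

### A.1 Proof of Lemma 1

Let $\varphi^0(s)$ choose a fixed lottery and pay each agent $i$ the amount $|\mathcal E_i(s_i)|$.

For $h\ge1$, consider the convex set of $\Pi_{-i}^{h-1}$-measurable acts. Let $y^\circ$ be a point in its relative interior, and let $\nabla(t_i)$ be the gradient of $U_i(\cdot\mid t_i)$ on its affine hull. This gradient depends only on $\Pi_i^h(t_i)$. It differs across the cells of $\Pi_i^h$ within any one cell of $\Pi_i^{h-1}$.

For small $\xi>0$, let $y_i^h[s_i]$ be the act $y^\circ+\xi\nabla(s_i)$ together with a charge of $\xi\|\nabla(s_i)\|^2/2$ to agent $i$. Then
$$U_i(y_i^h[t_i]\mid t_i)-U_i(y_i^h[s_i]\mid t_i)=\tfrac{\xi}{2}\|\nabla(s_i)-\nabla(t_i)\|^2 .$$
Put $\varphi^h(s)=\frac1n\sum_iy_i^h[s_i](s_{-i})$.

Let $\Pi^H$ be discrete. Define $\varphi$ as the average of $\varphi^0,\dots,\varphi^H$ with weights proportional to $\mu^0,\dots,\mu^H$, where $\mu>0$ is small.

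In the situation of the lemma, let $k\le h$ be the first index with $s_i\notin\Pi_i^k(t_i)$. Reporting $s_i$ instead of $t_i$ leaves $\varphi^0,\dots,\varphi^{k-1}$ unchanged. In $\varphi^k$ it changes only the agent's own term, and it costs him a fixed positive amount. For $k=0$, this is because he presents strictly less evidence. For $k\geq1$, it is because the others' reports lie in their true $\Pi^{k-1}$-cells. The later terms have total weight $O(\mu^{k+1})$. This gives $\gamma>0$ for small $\mu$.

Mixing $\varphi$ with a constant lottery makes its transfers as small as desired. ∎

### A.2 Proof of Lemma 2

Let $F$ satisfy (s1) and (s2), and let $D_i(t,r)$ be the difference in part (b). At each report $(s,r)$, add $D_i(s,r_i,0)-D_i(s,r)$ to the transfer of agent $i$.

The addition vanishes when $r_i=0$, so we still have an extension. The difference in (b) becomes $D_i(t,r_i,0)$. This has mean zero, by (s1) in the limit $\varepsilon\to0$. Hence (b) holds.

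By (s1), the addition has expectation zero for every type whose beliefs are those of the claimed type. For any other type its expectation is $O(\varepsilon)$, because it vanishes when $r_{-i}=0$. A large multiple of the score in Observation 1(c), with $K=1$, restores (s2) for these types and preserves (b).

Each difference in (a) is now a polynomial that is positive for small $\varepsilon>0$. By Observation 1(a), we may take $N$ at least as large as the order of each of them at zero. This gives (a). ∎

### A.3 Breaking Ties and Proof of Theorem 2

For each $i$, let $\Gamma_i$ be a directed graph on $T_i$ whose arcs $t_i\to s_i$ satisfy $s_i\preceq t_i$ and $s_i\ne t_i$.

**Lemma 3.** *Suppose that, whenever the types on a cycle of some $\Gamma_i$ have the same beliefs, they are all equivalent. Then for every integer $B\ge1$ there is an extension $R$ of $f$ such that*
$$G_i(s_i,r_i\mid t_i)=V_i^R(s_i,r_i\mid t_i)-U_i(f(s_i,\cdot)\mid t_i)$$
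*has the following properties:*

*(i) $G_i=O(\varepsilon^B)$;*

*(ii) $G_i(t_i,r_i\mid t_i)$ does not depend on $r_i$;*

*(iii) $G_i(t_i,0\mid t_i)>G_i(s_i,r_i\mid t_i)$ for every arc $t_i\to s_i$, every $r_i$, and all small $\varepsilon>0$.*

*Proof.* We delete the arcs one at a time. A *stage with exponent $K$* is a modification of $f$ that vanishes at $r=0$ and has three properties:

- It changes all payoffs by $O(\varepsilon^K)$, and the change for a true claim does not depend on the reported signal.
- Along each remaining arc, it favors the truth weakly over the false claim with any signal.
- Along some remaining arc, it favors the truth by at least a positive multiple of $\varepsilon^{2K}$, again for any signal.

After each stage we delete an arc of the last kind. We use the exponents $B,3B,9B,\dots$, so that later stages do not overturn earlier strict inequalities. We scale the stages so that their sum is feasible. Adding this sum to $f$ gives $R$. It remains to construct a stage whenever some arc is left.

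**Case 1: some arc joins types with different beliefs.** Use Observation 1(c).

**Case 2: some arc of $\Gamma_i$ lies on no cycle.** By Observation 1(b), pay for each claim $s_i$ the amount $\varepsilon^K$ times the number of types reachable from $s_i$, counting $s_i$ itself.

**Case 3: neither of these holds.** Let $\Lambda_i$ partition $T_i$ into the strongly connected components of the remaining graph. Every arc lies within a component. The types in a component have the same evidence and beliefs, and they are equivalent. Hence $f$ is constant on each product of components.

Suppose that types in a common component always valued $\Lambda_{-i}$-measurable acts alike, up to a constant. By induction, $\Lambda$ would refine every $\Pi^h$. By nonredundancy it would be discrete, and no arc would be left.

So two types in some component value such acts differently. They value transfers alike, because their beliefs agree. Hence there are an agent $i$, a product of components $Z=\prod_lZ_l$, and an alternative $a$ with the following property. Let $\bar x$ be the lottery chosen by $f$ on $Z$, and put
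$$\phi_l(t)=p_l(t_{-l}\mid t_l)\,\big[v_l(a,t)-v_l(\bar x,t)\big],\qquad t\in Z.$$
Then
$$t_i\mapsto\sum_{t_{-i}\in Z_{-i}}\phi_i(t_i,t_{-i})\ \text{ is not constant on }Z_i.\tag{5}$$

*The stage.* For each pair $e$ of agents, choose weights $d_e:Z\to\mathbb R_+$. At claims $s\in Z$, replace $\bar x$ by $a$ with probability
$$\sum_ed_e(s)\,\mathbf 1\{r_l\ge K\text{ for both }l\in e\}.$$
For $s_l,t_l\in Z_l$, define
$$S_l(s_l\mid t_l)=\sum_{e\ni l}\ \sum_{t_{-l}\in Z_{-l}}d_e(s_l,t_{-l})\,\phi_l(t_l,t_{-l}).$$
Define $O_l(s_l\mid t_l)$ in the same way, summing over the pairs that do not contain $l$.

Choose also numbers $\psi_l(s_l)$. By Observation 1(b), we can add payments so that the total change in the payoff of $t_l$ from the report $(s_l,r_l)$ is
$$\mathbf 1\{r_l\ge K\}\,\varepsilon^K\big[S_l(s_l\mid t_l)-S_l(s_l\mid s_l)\big]+\varepsilon^{2K}\big[O_l(s_l\mid t_l)+\psi_l(s_l)\big].$$
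Claims outside $Z_l$ are unaffected. We therefore have a stage if, for every $l$ and every arc $t_l\to s_l$ in $Z_l$,
$$S_l(s_l\mid t_l)-S_l(s_l\mid s_l)\le0,\tag{6}$$
$$O_l(s_l\mid t_l)+\psi_l(s_l)-O_l(t_l\mid t_l)-\psi_l(t_l)\le0,\tag{7}$$
and at least one inequality (7) is strict. Suppose that no such $(d,\psi)$ exists. We derive a contradiction with (5).

*Duality.* The sum of the left sides of (7) is then nonnegative on the cone defined by (6), (7) and $d\geq0$. By Farkas' lemma, there are multipliers $m_l(t_l,s_l)\ge0$ for (6) and $m_l'(t_l,s_l)\geq1$ for (7) such that the weighted sum of the left sides has zero coefficients on $\psi$ and nonnegative coefficients on $d$.

Define operators acting on the $l$th coordinate by
$$(\mathsf S_l\phi)(t)=\sum_{t_l'}m_l(t_l',t_l)\big[\phi(t_l',t_{-l})-\phi(t)\big],$$
and define $\mathsf O_l$ likewise with $m_l'$. Multipliers are zero where there is no arc. Both operators are generators of Markov chains on $Z_l$.

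The chain $\mathsf O_l$ is irreducible. The condition on $\psi$ says that the total of $m_l'$ entering each type equals the total leaving it. Hence the stationary distribution of $\mathsf O_l$ is uniform. Using this balance, the condition on $d_e(t)$ reads
$$\sum_{l\in e}\mathsf S_l\phi_l+\sum_{l\notin e}\mathsf O_l\phi_l\ge0\quad\text{on }Z.$$

Put $\mathsf L_l(x)=x\mathsf S_l+(1-x)\mathsf O_l$. Every $x\in[0,1]^n$ with $\sum_lx_l=2$ is a convex combination of indicator vectors of pairs. For every such $x$, therefore,
$$\sum_l\mathsf L_l(x_l)\phi_l\ge0\quad\text{on }Z.\tag{8}$$

*Continuation to zero.* For $x_l\in[0,1)$, the chain $\mathsf L_l(x_l)$ is irreducible. Its stationary distribution $\mu_l(x_l)$ has full support and is a continuous rational function of $x_l$ on $[0,1)$.

Let $x\in[0,1)^n$ sum to 2. The left side of (8) has mean zero under $\prod_l\mu_l(x_l)$, so it vanishes everywhere on $Z$. Now average it over $t_{-i}$ with respect to $\prod_{l\ne i}\mu_l(x_l)$. The terms with $l\ne i$ disappear, and we obtain $\mathsf L_i(x_i)W(\cdot\,;x_{-i})=0$, where
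$$W(t_i;x_{-i})=\sum_{t_{-i}\in Z_{-i}}\phi_i(t)\prod_{l\ne i}\mu_l(x_l)(t_l).$$
By irreducibility, $W(\cdot\,;x_{-i})$ is constant on $Z_i$.

This conclusion holds for every $x_{-i}\in(0,1)^{n-1}$ whose coordinates sum to a number in $(1,2)$. Since $n\ge3$, these points form a nonempty open set. Each difference $W(t_i;x_{-i})-W(t_i';x_{-i})$ is a rational function of $x_{-i}$ that vanishes on this set, so it vanishes identically. At $x_{-i}=0$ all the distributions $\mu_l$ are uniform. This contradicts (5). ∎

*Proof of Theorem 2.* Let the arcs of $\Gamma_i$ be the binding incentive constraints. Types on a cycle have the same evidence, so acyclicity gives the hypothesis of Lemma 3. Apply the lemma with $B=1$. Property (ii) gives (s1). Property (iii) gives (s2) for the binding constraints, and (i) gives it for the slack ones. The second statement follows from Theorem 1. ∎

### A.4 Proof of Necessity in Theorem 1

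Let a finite mechanism implement $f$. Then $f$ is incentive compatible, because $t_i$ can play the equilibrium strategy of any $s_i\preceq t_i$.

**Monotonicity.** Let $\sigma$ be an equilibrium and let $\alpha$ be harmful. Suppose that each type draws $s_i$ from $\alpha_i$ and then plays $\sigma_i(s_i)$. This profile does not yield $f$, so some type $t_i$ has a profitable deviation $m_i$. Put $y(s_{-i})=g(m_i,\sigma_{-i}(s_{-i}))$. Every type $t_i'\succeq t_i$ can send $m_i$ and does not gain from it under $\sigma$. Hence $y\in Y_i(t_i)$, and $y$ satisfies the inequality in Definition 2.

**Stability.** The proof has three steps.

*Step 1: a perturbed game.* For a strategy profile $\sigma$, put
$$b(m_i\mid t_i;\sigma)=\sum_{s_i\not\sim t_i}\sigma_i(m_i\mid s_i),$$
and extend $b$ linearly to mixed messages. Equivalent types have the same function $b$.

For $\xi>0$, consider the finite game whose players are the types, in which $\xi b$ is added to each type's interim payoff. This game has a Nash equilibrium. The pairs $(\xi,\sigma)$ with $\xi>0$ and $\sigma$ such an equilibrium form a semialgebraic set. Its closure contains a point $(0,\sigma^*)$, where $\sigma^*$ is an equilibrium of the mechanism.

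The curve selection lemma states that any point in the closure of a semialgebraic set is the origin of a real analytic arc that lies in the set for positive parameter values (Bochnak, Coste and Roy 1998, Proposition 8.1.13). Let $(\xi(\varepsilon),\sigma^\varepsilon)$ be such an arc starting at $(0,\sigma^*)$. Then $\xi(\varepsilon)$ has exact order $\varepsilon^d$ for some $d\ge1$.

Under $\sigma^*$, nonequivalent types use disjoint sets of messages. Indeed, a message used by both $s_i$ and $t_i$ would give $f(s_i,\cdot)=f(t_i,\cdot)$, by Definition 1. Hence, for $s_i\not\sim t_i$,
$$b(\sigma_i^*(s_i)\mid t_i;\sigma^*)-b(\sigma_i^*(s_i)\mid s_i;\sigma^*)\ \ge\ \sum_{m_i}\sigma_i^*(m_i\mid s_i)^2\ >\ 0.\tag{9}$$

*Step 2: from trembles to signals.* Write $\sigma_i^\varepsilon(t_i)=\sum_{k\ge0}a_i^k(t_i)\varepsilon^k$, and put $\mu_i^r(t_i)=\sum_{k\le r}a_i^k(t_i)$.

After replacing $\varepsilon$ by a small multiple of itself, we may assume two things. First, for each message, the first nonzero coefficient of its series, which is positive, exceeds the sum of the absolute values of the later ones. Second, all the $\mu_i^r(t_i)$ are as close to $\sigma_i^*(t_i)$ as we wish. Each $\mu_i^r(t_i)$ is then a probability distribution, and it is supported on messages that $t_i$ uses in $\sigma^\varepsilon$ for all small $\varepsilon>0$.

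Fix a large $N$, to be specified below. At the report $(s,r)$, let $F$ choose $g(\mu_1^{r_1}(s_1),\dots,\mu_n^{r_n}(s_n))$. By Observation 1(b), let it also pay agent $i$ the Taylor polynomial of degree $N$ of
$$\xi(\varepsilon)\,b(\mu_i^{r_i}(s_i)\mid s_i;\sigma^\varepsilon).$$
Then $F$ is an extension of $f$.

Since $\Pr(r_j\ge k)=\varepsilon^k$, the mean of $\mu_j^{r_j}(t_j)$ is $\sigma_j^\varepsilon(t_j)+O(\varepsilon^{N+1})$. Let $W(\cdot\mid t_i)$ be the payoff against $\sigma^\varepsilon$ in the perturbed game, and let $W^*(t_i)$ be its maximum. For $s_i\preceq t_i$ and $\mu=\mu_i^{r_i}(s_i)$,
$$V_i^F(s_i,r_i\mid t_i)=W(\mu\mid t_i)-\xi(\varepsilon)\big[b(\mu\mid t_i;\sigma^\varepsilon)-b(\mu\mid s_i;\sigma^\varepsilon)\big]+O(\varepsilon^{N+1}).$$
The bracket is zero if $s_i\sim t_i$. Otherwise it is bounded below by a positive constant, by (9) and continuity. Up to an error $O(\varepsilon^{N+1})$, the payoff $V_i^F(s_i,r_i\mid t_i)$ is therefore:

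- equal to $W^*(t_i)$ if $s_i=t_i$;
- at most $W^*(t_i)$ if $s_i\sim t_i$;
- at most $W^*(t_i)-c'\varepsilon^d$ if $s_i\not\sim t_i$, for some $c'>0$.

*Step 3: separating equivalent types.* Apply Lemma 3 with $B=d+1$ to the graphs of all feasible imitations between distinct equivalent types. Let $R$ be the resulting extension, and let $D$ bound the orders at zero of the differences in (iii). Take $N$ at least as large as $d$, $D$ and the top signal of $R$.

Consider the extension $\frac12F+\frac12R$. A nonequivalent false claim loses at least a positive multiple of $\varepsilon^d$ under $F$. It gains at most $O(\varepsilon^{d+1})$ under $R$, because $f$ is incentive compatible. An equivalent false claim loses at least a positive multiple of $\varepsilon^D$ under $R$, and it gains at most $O(\varepsilon^{N+1})$ under $F$. Thus (s2) holds.

Condition (s1) holds up to polynomials that are $O(\varepsilon^{N+1})$. We remove these by Observation 1(b), which does not disturb (s2). Hence $f$ is stable. ∎

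### A.5 Proof of Theorem 3

Incentive compatibility and nonredundancy were shown in Section 2.3.

**Monotonicity.** Under a harmful deception some agent, say $i+1$, lies with positive probability. Fix a type of agent $i$ and his best claim $s_i$ against the deception.

If type 1 of agent $i+1$ sometimes lies, modify $f(s_i,\cdot)$ by setting $b=1$ whenever $s_{i+1}=0$. Otherwise only type 0 lies, and we add to $f(s_i,\cdot)$ a payment of $s_{i+1}-\frac12$ to agent $i$. In either case the modification is worth zero to both types under truth-telling, and it has positive value under the deception.

**Failure of stability.** Put
$$d_i(t,a)=(1-2t_i)\big[\Delta_i(a,t_{-i})-\Delta_i(t,t_{-i})\big].$$
Up to relabeling the agents, the vector $(d_1,d_2,d_3)$ takes the following values for $a\ne t$.

| $t$ | $(d_1,d_2,d_3)$ |
|---|---|
| $(0,0,0)$ | $(-8,21,21)$, $(1,1,1)$ |
| $(1,0,0)$ | $(-8,5,5)$, $(-29,5,5)$, $(-9,1,5)$, $(-9,5,5)$ |
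| $(1,1,0)$ | $(1,-4,5)$, $(-4,-4,6)$, $(-4,-4,5)$ |
| $(1,1,1)$ | $(6,1,1)$, $(1,1,1)$ |

Inspection of the table shows that, for every $j$ and every $a\ne t$,
$$5(1-t_j)\,d_j(t,a)+\sum_{i\ne j}d_i(t,a)\ge1.\tag{10}$$

Suppose that an extension $F$ satisfies (s1) and (s2). Put $D_i(s,k)=V_i^F(s,k\mid1)-V_i^F(s,k\mid0)$. This is the expected value of $\Delta_i$ after the report $(s,k)$. By (s1) and (s2),
$$D_i(0,k)<D_i(1,k')\quad\text{for all }k,k'\text{ and all small }\varepsilon>0.\tag{11}$$

Let $\mu(a\mid t,r)$ be the probability that $F(t,r)$ chooses an alternative with first component $a$. If $F$ always chose $a=t$, every $D_i$ would be zero, contrary to (11). So there is a least $h\ge1$ such that $\mu(a\mid t,r)>0$ for some $a\ne t$ and some $r$ with $\sum_jr_j=h$.

For $k\le h$, let $Z_i(s,k)$ be the sum of $\mu(a\mid t,r)\,d_i(t,a)$ over all $(t,r,a)$ with $t_i=s$, $r_i=k$ and $\sum_jr_j=h$. For $k\le\min\{h,N\}$ we have
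$$4(1-2s)D_i(s,k)=\varepsilon^{h-k}Z_i(s,k)+O(\varepsilon^{h-k+1}).$$
Applying (11) with at least one of the two signals equal to zero gives
$$Z_i(0,0)+Z_i(1,0)\le0,\qquad Z_i(s,k)\le0\ \text{ for }k\ge1.$$
Consequently,
$$\sum_i\sum_{k=0}^h\Big[\Big(1-\frac kh\Big)\big(Z_i(0,k)+Z_i(1,k)\big)+\frac{5k}{h}Z_i(0,k)\Big]\le0.$$
Collecting terms, the left side equals
$$\sum_{t,\ a\ne t}\ \ \sum_{r:\,\sum_jr_j=h}\mu(a\mid t,r)\sum_j\frac{r_j}{h}\Big[5(1-t_j)\,d_j(t,a)+\sum_{i\ne j}d_i(t,a)\Big].$$
This is positive by (10), a contradiction. Hence $f$ is not stable, and by Theorem 1 it is not finitely implementable. The infinite mechanism of Section 5 implements it. ∎

## References

Abreu, D., and H. Matsushima (1992a): "Virtual Implementation in Iteratively Undominated Strategies: Complete Information," *Econometrica* 60.

Abreu, D., and H. Matsushima (1992b): "Virtual Implementation in Iteratively Undominated Strategies: Incomplete Information," mimeo.

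Banerjee, S., and Y.-C. Chen (2022): "Implementation with Uncertain Evidence," arXiv:2209.10741, revised version.

Banerjee, S., Y.-C. Chen, and Y. Sun (2024): "Direct Implementation with Evidence," *Theoretical Economics* 19; arXiv:2105.12298.

Ben-Porath, E., and B. L. Lipman (2012): "Implementation with Partial Provability," *Journal of Economic Theory* 147.

Bochnak, J., M. Coste, and M.-F. Roy (1998): *Real Algebraic Geometry*, Springer.

Chen, Y.-C., T. Kunimoto, Y. Sun, and S. Xiong (2022): "Maskin Meets Abreu and Matsushima," *Theoretical Economics* 17.

Daskalakis, C., P. W. Goldberg, and C. H. Papadimitriou (2009): "The Complexity of Computing a Nash Equilibrium," *SIAM Journal on Computing* 39.

Datta, R. S. (2003): "Universality of Nash Equilibria," *Mathematics of Operations Research* 28.

Dutta, B., and A. Sen (1994): "Bayesian Implementation: The Necessity of Infinite Mechanisms," *Journal of Economic Theory* 64.

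Hart, S., and D. Schmeidler (1989): "Existence of Correlated Equilibria," *Mathematics of Operations Research* 14.

Jackson, M. O. (1991): "Bayesian Implementation," *Econometrica* 59.

Jackson, M. O. (1992): "Implementation in Undominated Strategies: A Look at Bounded Mechanisms," *Review of Economic Studies* 59.

Kartik, N., and O. Tercieux (2012): "Implementation with Evidence," *Theoretical Economics* 7.

Kohlberg, E., and J.-F. Mertens (1986): "On the Strategic Stability of Equilibria," *Econometrica* 54.

Mookherjee, D., and S. Reichelstein (1990): "Implementation via Augmented Revelation Mechanisms," *Review of Economic Studies* 57.

Myerson, R. B. (1997): "Dual Reduction and Elementary Games," *Games and Economic Behavior* 21.

Novikov, D. A. (2026): "Mechanism Design and Active Systems Theory: 60 Years of Parallel Development," arXiv:2611.21803.

Ollár, M., and A. Penta (2017): "Full Implementation and Belief Restrictions," *American Economic Review* 107.

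Palfrey, T. R., and S. Srivastava (1989): "Implementation with Incomplete Information in Exchange Economies," *Econometrica* 57.

Peralta, E. (2019): "Bayesian Implementation with Verifiable Information," *Games and Economic Behavior* 116.

Postlewaite, A., and D. Schmeidler (1986): "Implementation in Differential Information Economies," *Journal of Economic Theory* 39.

Serrano, R., and R. Vohra (2010): "Multiplicity of Mixed Equilibria in Mechanisms: A Unified Approach to Exact and Approximate Implementation," *Journal of Mathematical Economics* 46.

Whitmeyer, M. (2026): "Principal Revelations of the Revelation Principle," arXiv:2611.30612.
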